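# Blow-up of small solutions to a nonlinear Klein–Gordon equation in Kerr spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the focusing cubic Klein–Gordon equation outside a Kerr black hole with $0<a<M$, for fields of azimuthal number $m$ and mass $\mu>m\Omega$, where $\Omega$ is the angular velocity of the horizon. We prove that smooth compactly supported data blow up in finite time, strictly outside the event horizon, whenever their energy with respect to the horizon generator is negative. It follows that there is a critical mass $\mu_m>m\Omega$: arbitrarily small data blow up if $\mu\le\mu_m$, and all small data are global if $\mu>\mu_m$. In particular, on every rotating subextremal Kerr black hole, small data blow up for every sufficiently large mass. Thus, in this model, the superradiant instability does not saturate but ends in a singularity.

**Keywords:** Klein–Gordon equation; blow-up; Kerr spacetime; superradiance; event horizon

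**MSC:** 35L71, 35B44, 58J45, 83C57

## 1. Introduction

The exterior of a Kerr black hole with $0<a<M$ is the region $r>r_+=M+\sqrt{M^2-a^2}$. Put
$$\Delta=r^2-2Mr+a^2,\qquad \Sigma=r^2+a^2\cos^2\theta,\qquad \varrho^2=r^2+a^2 .$$
In Boyer–Lindquist coordinates, with $\Delta_S$ the Laplacian on $\mathbb S^2$,
$$\Sigma\,\Box_g=\partial_r\Delta\partial_r-\Delta^{-1}(\varrho^2\partial_t+a\partial_\varphi)^2+\Delta_S+2a\,\partial_t\partial_\varphi+a^2\sin^2\theta\,\partial_t^2 .$$
The event horizon is generated by $K=\partial_t+\Omega\partial_\varphi$, where $\Omega=a/(2Mr_+)$.

Dafermos and Rodnianski [5] asked which power nonlinearities allow small waves on a black hole to exist globally. For massless waves the threshold is the flat one, $1+\sqrt2$. Lindblad et al. [18] proved global existence above it for $a\ll M$. Lai and Zhou [16] proved blow-up for the nonlinearity $|u|^p$, $2\le p\le1+\sqrt2$, in Schwarzschild spacetime. Liu and Wang [19] constructed blow-up solutions in Kerr spacetime for $p<1+\sqrt2$. The mechanism in these blow-up results is the slow decay of waves far from the hole, which is already present in Minkowski spacetime.

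For massive fields the black hole itself supplies a mechanism. A rotating hole amplifies waves and the mass confines them, which gives a version of the "black hole bomb" of Press and Teukolsky [23]. Shlapentokh-Rothman [24] proved that exponentially growing linear modes exist. Nicolas [21] proved global existence for the defocusing cubic equation.

For attractive self-interaction, the outcome of the instability has been debated in physics. Numerical work on real axion fields found a collapse, called a *bosenova* [25]. Perturbative work on light fields found that the growth saturates first [3]. We know of no rigorous result on this question.

This paper answers it for the complex-valued problem
$$\Box_g\phi-\mu^2\phi+|\phi|^2\phi=0,\qquad(\phi,\phi_t)|_{t=0}=(\phi_0,\phi_1),\qquad \partial_\varphi\phi=im\phi, \tag{1.1}$$
where $m\ge1$ is an integer. The last condition is preserved by the flow. Let $E$ be the conserved energy associated with $K$, and let $N$ be the energy norm. Both are written out in Section 2.

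**Theorem 1.1.** *Let $0<a<M$ and $\mu>m\Omega$. Suppose that the data in (1.1) are smooth, compactly supported in $r>r_+$, and satisfy $E<0$. Then the solution blows up at a finite time $T$. On $[0,T)$ it is supported in a fixed compact subset of $\{r>r_+\}$, and $\limsup_{t\to T}\|\phi(t)\|_{L^\infty}=\infty$.*

**Theorem 1.2.** *Let $0<a<M$. There are $c=c(a,M)>0$ and finite numbers $\mu_m\ge(1+c)m\Omega$, given by (9.1), with the following properties.*

1. *If $m\Omega<\mu<\mu_m$, there is $f\in C_c^\infty$ such that the data $\varepsilon(f,-im\Omega f)$ blow up in finite time for every $\varepsilon>0$.*
2. *If $\mu=\mu_m$, there are $C_c^\infty$ data of arbitrarily small energy norm which blow up in finite time.*
3. *If $\mu>\mu_m$, all data of small energy norm give global solutions, and $N(t)\lesssim N(0)$.*

*The intervals $(m\Omega,\mu_m)$, $m\ge1$, cover all sufficiently large $\mu$.*

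**Remark 1.1.** For $a=0$ the quadratic part of $E$ is coercive, and small data are global for every $\mu>0$. For $\mu=0$ and $a\ll M$, small smooth data are global by [18], since $3>1+\sqrt2$. So rotation and mass together cause the blow-up. The mass $\mu_m$ is the largest one at which a linear stationary cloud [11, 24] with azimuthal number $m$ can exist.

**Remark 1.2.** We do not treat $\mu\le m\Omega$, nor real fields, nor perturbations that break the symmetry in (1.1). The proof is by contradiction and gives no upper bound for the lifespan.

Theorem 1.1 resembles Levine's criterion [17], but the concavity method does not apply. In the frame rotating with $K$ the equation contains a gyroscopic term, and such a term can stabilize states of negative energy. One has to show that every non-stationary state loses energy to the hole. We suppose that the solution is global and extract a limit that does not radiate. This limit is stationary near the horizon and analytic in time, hence stationary everywhere. A stationary solution has $E\ge0$, which is a contradiction.

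Several ideas are borrowed:

- The energy of the horizon generator was used for linear instability in [7].
- The virial identities are combined as in [4, 17, 22].
- Minimal counterexamples are used as in [15].
- The Carleman estimate near the horizon is in the spirit of [12].
- Obtaining unique continuation from analyticity in time is due to Hale–Raugel [9] and Joly–Laurent [13], for damped equations.
- Lemma 6.2 uses the freezing of coefficients from [2], and Lemma 7.1 is a variant of the trapping estimate in [20].

The paper is organized as follows. Section 2 contains the basic identities and a Carleman estimate. In Section 3 we bound the spacetime integral of the nonlinear term by a test function argument. In Section 4 we pass to a limit, and in Section 5 we show that the limit is stationary near the horizon. Section 6 bounds the nonlinear term far from the horizon, and Section 7 proves analyticity in time. The theorems are proved in Sections 8 and 9.

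## 2. Preliminaries

Put $\lambda=m\Omega<\mu$. Let $x\in\mathbb R$ be given by $dx/dr=\varrho^2/\Delta$, and set
$$z=\varrho\phi,\qquad u=e^{i\lambda t}z,\qquad W=\frac{\Delta}{\varrho^4},\qquad A=1-a^2W\sin^2\theta\ge\frac12,\qquad \gamma=\frac{W\Sigma}{\varrho^2}\sim W .$$
Then $u_t=e^{i\lambda t}\varrho K\phi$. Both $v=z$ and $v=u$ solve an equation
$$Av_{tt}+2i\beta v_t-v_{xx}-W\Delta_Sv+Uv=\gamma|v|^2v. \tag{2.1}$$
For $z$ the coefficients are
$$\beta_0=\frac{2Mamr}{\varrho^4},\qquad U_0=\mu^2W\Sigma-\frac{a^2m^2}{\varrho^4}+\frac{\varrho_{xx}}{\varrho},$$
and we write $P$ for the linear operator in this case. For $u$ they are $\beta_1=\beta_0-\lambda A$ and $U_1=U_0-\lambda^2A+2\lambda\beta_0$.

Let $\kappa=(r_+-M)/(2Mr_+)$. As $x\to-\infty$,
$$W\sim e^{2\kappa x},\qquad \frac{W_x}W,\ \frac{\gamma_x}\gamma=2\kappa+O(W),\qquad \beta_1,\ U_1,\ \partial_xU_1,\ A_x=O(W). \tag{2.2}$$
As $x\to+\infty$ we have $x\sim r$ and
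$$\frac{xW_x}W,\ \frac{x\gamma_x}\gamma\to-2,\quad U_0-\mu^2=O(x^{-1}),\quad A-1,\ \partial_xU_0=O(x^{-2}),\quad \beta_0,\ A_x=O(x^{-3}). \tag{2.3}$$
The function $W$ has exactly one critical point, a nondegenerate maximum. Indeed $-W_r$ is a positive multiple of $r^3-3Mr^2+a^2r+a^2M$, which is negative at $r_+$ and convex for $r>M$.

**Densities.** All densities below are understood to be integrated over $\mathbb S^2$. We write $\int=\int dx$ and $\iint=\iint dx\,dt$, and $\nabla$ is the gradient on $\mathbb S^2$. Define
$$p_t=A|v_t|^2,\qquad p_x=|v_x|^2,\qquad p_S=W|\nabla v|^2,\qquad p_4=\gamma|v|^4,$$
$$n=p_t+p_x+p_S+\varrho^2W|v|^2,\qquad n^+=n+p_4,\qquad j=2\operatorname{Re}v_t\bar v_x,$$
and
$$\begin{aligned}
e&=p_t+p_x+p_S+U|v|^2-\tfrac12p_4,\\
l&=p_t-p_x-p_S-U|v|^2+p_4+2\beta\operatorname{Im}\bar vv_t,\\
\mathfrak s&=p_t+p_x-p_S-U|v|^2+\tfrac12p_4,\\
\mathfrak r&=W_x|\nabla v|^2-\tfrac12\gamma_x|v|^4-A_x|v_t|^2+U_x|v|^2+4\beta\operatorname{Im}v_t\bar v_x .
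\end{aligned}$$
Multiplying (2.1) by $\bar v_t$, $\bar v$ and $\bar v_x$ gives
$$\partial_te=\partial_xj,\tag{E}$$
$$\tfrac12\partial_t^2(A|v|^2)-\tfrac12\partial_x^2|v|^2=l,\tag{L}$$
$$\partial_t(Aj)=\partial_x\mathfrak s+\mathfrak r.\tag{M}$$
We write $e_0$ and $e_1$ for the density $e$ of $z$ and of $u$. Then
$$e_1=e_0+2\lambda\big(A\operatorname{Im}\bar zz_t+\beta_0|z|^2\big).$$
The density $l$ is the same for $z$ and $u$, and the two densities $n$ are comparable on every half-line $x\ge-C$. The energy and the energy norm are
$$E=\int e_1,\qquad N^2=\int n[u].$$
Let $\mathcal H$ be the completion in this norm of the $C_c^\infty$ data with azimuthal number $m$. Since $m\neq0$, these functions have mean zero on spheres. Hence
$$\|v\|_{L^4(\mathbb S^2)}^4\lesssim\|v\|_2^2\|\nabla v\|_2^2,\qquad \|v\|_{L^6(\mathbb S^2)}^6\lesssim\|v\|_4^4\|\nabla v\|_2^2. \tag{2.4}$$

**Lemma 2.1.** *Let $\omega>0$ satisfy $\kappa\omega\le\omega'\le3\kappa\omega$ on $(-\infty,X]$. Put*
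$$I=\int_{x<X}\omega|\nabla v|^2,\qquad B=\int_{x<X}|v_x|^2,\qquad b=\inf_{X-1\le x\le X}\omega\|v(x)\|_4^4 .$$
*Then*
$$\int_{x<X}\omega|v|^4\lesssim IB+b,\qquad \int_{x<X}\omega^2|v|^6\lesssim I(IB+b).$$

*Proof.* Let $G=\omega\|v(x)\|_4^4$ and $Z^2=\int_{x<X}\omega^2|v|^6$. Integrating $G'$ gives $\sup G+\int G\lesssim b+Z\sqrt B$. By (2.4), $Z^2\lesssim I\sup G$. The two inequalities give the claim. ∎

For $x>X$ we use the Euclidean Sobolev inequality, and obtain
$$\int p_4\lesssim N^4,\qquad \|W^{1/3}u\|_{L^6}\lesssim N. \tag{2.5}$$
So the nonlinearity is locally Lipschitz from $\mathcal H$ to $L^2$, and the problem is locally well posed in $\mathcal H$. The energy $E$ is conserved, and (E), (L), (M) extend to such solutions by approximation. Smoothness is propagated, and the speed of propagation in $x$ is at most $\sqrt2$. Moreover
$$\Big|\frac{d}{dt}N^2\Big|\lesssim\big(1+\min\{N^2,\|\phi\|_{L^\infty}^2\}\big)N^2. \tag{2.6}$$
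In particular, a bound for $\int N^2dt$ on a unit interval bounds $N$ on that interval.

Put $P_0=A\partial_t^2-\partial_x^2-W\Delta_S$ and $\|v\|_\tau^2=\iint p_t+p_x+p_S+\tau^2|v|^2$. Fix $x_1<0$ such that $\frac74\kappa W\le W_x\le3\kappa W$ for $x\le x_1$.

**Lemma 2.2.** *There is $\nu>0$ with the following property. Let $\xi=x+\nu'\langle t-t_0\rangle$ with $0<\nu'\le2\nu$. Let $\Psi'=-\tau$, where $\tau=\tau(\xi)\ge\kappa/4$ is bounded and $|\tau'|\le\nu\tau$. If $v=e^{\Psi(\xi)}w$ is supported in $x\le x_1$ and $\|v\|_\tau<\infty$, then*
$$\|v\|_\tau^2\lesssim\iint\tau^{-1}|e^{\Psi}P_0w|^2 .$$

*Proof.* By cutting off and mollifying we may assume $v\in C_c^\infty$. Let $B=\partial_x-A\xi_t\partial_t$. Then
$$e^\Psi P_0w=P_0v-\tau^2(1-A\xi_t^2)v-2\tau Bv+O(\nu\tau)v .$$
Pair this with $-(Bv+\frac\kappa4v)$ and integrate by parts. Up to $O(\nu)(\|v\|_\tau^2+\iint\tau|Bv|^2)$, the real part equals
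$$\iint 2\tau|Bv|^2+\tfrac12\big(W_x|\nabla v|^2-A_x|v_t|^2\big)+\tfrac\kappa4\big(p_t-p_x-p_S+\tau^2|v|^2\big).$$
We have $A_x\le0$, $W_x\ge\kappa W$ and $Bv=v_x+O(\nu)v_t$. So for small $\nu$ the real part is at least $c(\|v\|_\tau^2+\iint\tau|Bv|^2)$. The Cauchy–Schwarz inequality finishes the proof. ∎

From now on $\nu$ is fixed and $\xi=x+\nu\langle t\rangle$.

## 3. Upper Bound For The Nonlinear Term Outside The Black Hole

**Lemma 3.1.** *If a solution with $C_c^\infty$ data exists for all $t\ge0$, then*
$$\int_0^T\!\!\int n^+\le CT\qquad(T\ge1).$$

*Proof.* Write $[g]=\int_0^T\!\int g$ and $b=(1-t/T)^{12}$. The symbol $O(1)$ denotes contributions of the data, bounded independently of $T$.

*Step 1.* Let $B=(1-t/T)^k$ with $k\ge10$. Hardy's inequality in $t$ reads
$$\tfrac12\int_0^TB''|v|^2dt\le\frac{2k}{k-1}\int_0^TB|v_t|^2dt+\frac CT|v(0)|^2 .$$
So for $g=g(x)\ge0$, identity (L) gives $[Bgl]\le\frac{20}9[Bgp_t]-\frac12[Bg''|v|^2]+O(1)$. Writing $e=(e+\frac34l)-\frac34l$, we get
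$$[Bge]\ge\Big[Bg\Big(\tfrac1{12}p_t+\tfrac14(p_x+p_S+p_4+U|v|^2)+\tfrac32\beta\operatorname{Im}\bar vv_t\Big)\Big]+\tfrac38[Bg''|v|^2]-O(1). \tag{3.1}$$

*Step 2.* Let $\eta>0$ be small, and take $R$ large depending on $\eta$. Choose a nondecreasing $\chi$ with $\chi=0$ for $x\le R$, $\chi=1$ for large $x$, and $x\chi'\le\eta$. Put $f=x\chi$ and $h=\int_R^xf$. Then $0\le h''\le2$ and $f^2\le4h$. Choose $R'$ so that $\chi=1$ and $h\ge1/\eta$ for $x\ge R'$, and let
$$\mathcal R=C_\eta\big[(b+b'')\mathbf 1_{x\le R'}W|u|^2\big]+O(1).$$
Apply (3.1) to $u$ with $g=1-\chi$, and to $z$ with $g=h$. With $c$ independent of $\eta$,
$$[b(1-\chi)e_1]\ge c[b(1-\chi)n^+]-\mathcal R,\qquad [b''he_0]\ge c[b''hn^+]-O(1). \tag{3.2}$$
Identities (E) and (M) for $z$ give
$$[b''he_0]=[b'fj]+O(1),\qquad [b'fAj]=[b(f_x\mathfrak s-f\mathfrak r)]+O(1).$$
By (2.3), $f_x\mathfrak s-f\mathfrak r=\chi(e_0-2\mu^2|z|^2)+O(\eta)n^+$. Also $|b'f(1-A)|\le\eta(b+b''h)$. Hence
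$$[b\chi(e_0-2\mu^2|z|^2)]\ge c[b''hn^+]-C\eta[bn^+]-O(1). \tag{3.3}$$

*Step 3.* Put $\vartheta=\lambda/\mu\in(0,1)$. For $x\ge R$ we have $e_1\ge e_0-\vartheta(p_t+\mu^2|z|^2)-\eta n$, that is,
$$e_1\ge(1-\vartheta)e_0+\tfrac\vartheta2(e_0-2\mu^2|z|^2)+\tfrac\vartheta2(e_0-2p_t)-\eta n .$$
In this region $e_0\ge cn^+-\frac34l$ and $e_0-2p_t\ge-l-\eta n$. So, for a constant $c_1>0$,
$$e_1\ge cn^++\tfrac\vartheta2(e_0-2\mu^2|z|^2)-c_1l. \tag{3.4}$$
By (L), $[b\chi l]\le C\eta[b''hn]+\mathcal R$. Combining this with (3.2)–(3.4) and fixing $\eta$ small, we obtain
$$\frac{T}{13}E=[be_1]\ge c[bn^+]-\mathcal R .$$
Young's inequality gives
$$C_\eta(b+b'')W|u|^2\le\tfrac c2bp_4+CW(b+b''^2/b).$$
The last term has integral $O(T)$ over $x\le R'$. Hence $[bn^+]\le CT$, and $b\ge2^{-12}$ on $[0,T/2]$. ∎

The same computation gives a Liouville theorem in Minkowski spacetime. Put
$$E_{\rm flat}(\psi)=\int_{\mathbb R^3}|\psi_t+i\lambda\psi|^2+|\nabla_y\psi|^2+(\mu^2-\lambda^2)|\psi|^2-\tfrac12|\psi|^4\,dy .$$

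**Lemma 3.2.** *Let $\psi\ne0$ be an $H^1\times L^2$ solution of $\psi_{tt}-\Delta_y\psi+\mu^2\psi=|\psi|^2\psi$ on $\mathbb R\times\mathbb R^3$. Then $E_{\rm flat}(\psi)>0$.*

*Proof.* Put $x=|y|$ and $z=x\psi$. This solves (2.1) with $A=1$, $\beta=0$, $U=\mu^2$ and $W=\gamma=x^{-2}$. Repeat the previous proof with $\chi=1$ and $h=T^2H(x/T)$. Here $H$ is nondecreasing, equals $s^2/2$ for $s\le2$, and is constant for $s\ge3$.

Finite speed of propagation and conservation of small energy give $\sup_{0\le t\le T}\int_{x\ge2T}n^+\to0$ as $T\to\infty$. So the errors caused by truncating $h$ are $o(T)$. The data contribute
$$O\Big(\int\big(1+\min(x,T)\big)n^+(0)\Big)=o(T).$$
The term $\mathcal R$ now contains only $b''$, and Young's inequality bounds it by $\frac c2[bp_4]+o(T)$. Thus $TE_{\rm flat}\ge c[bn^+]-o(T)$.

If $E_{\rm flat}\le0$, the $H^1\times L^2$ norm tends to zero along a sequence of times. The small data bound then forces $\psi=0$. ∎

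## 4. Limits Of Global Solutions

The next lemma says that whatever escapes to either end of the exterior carries nonnegative energy.

**Lemma 4.1.** *Let $u_k$ be solutions on $[-k,k]$ with $\int_{-k}^k\langle t\rangle^{-3/2}N(u_k)^2dt\le C$. A subsequence converges, weakly in $\mathcal H$ at each time, to a solution $u$ on $\mathbb R$, and*
$$E(u)\le\liminf E(u_k).$$
*If equality holds, then $\int_{x>0}n[u_k-u](0)\to0$ along a further subsequence.*

*Proof.* By (2.6), $N(u_k)$ is bounded on compact time intervals. By Rellich's theorem a subsequence converges in $C_{\rm loc}(\mathbb R;L^4_{\rm loc})$, and the limit is a solution.

By the pigeonhole principle we can choose $L_k\to\infty$ slowly, with two properties. First, $u_k(0)-u(0)\to0$ in $L^2\cap L^4(|x|\le L_k)$. Second, the integral of $n^+[u_k]$ over $L_k/2\le|x|\le4L_k$ tends to zero, both at $t=0$ and after integration over any bounded time interval. We split $E(u_k)$ at $t=0$ into three parts.

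*The middle part.* By weak convergence,
$$\int_{|x|\le L_k}e_1[u_k]=E(u)+\int_{|x|\le L_k}(p_t+p_x+p_S)[u_k-u]+o(1).$$

*The horizon part.* Let $\chi_k(x)$ equal $1$ for $x\le-L_k-1$ and $0$ for $x\ge-L_k$. Let $\zeta\ge0$ be in $C_c^\infty(-1,1)$ with integral one, and fix $T$. By Cauchy–Schwarz, $\int\chi_kW|u_k|^2\to0$ locally uniformly in $t$. Using (E), then (2.2), then (M), we find
$$\begin{aligned}
\int\chi_ke_1(0)&=\frac1T\iint\zeta(t/T)\chi_ke_1+o(1)\ \ge\ \frac1T\iint\zeta(t/T)\chi_k\big(p_S-\tfrac12p_4\big)+o(1)\\
&=\frac1{2\kappa T}\iint\zeta(t/T)\chi_k\mathfrak r+o(1)\ =\ -\frac1{2\kappa T^2}\iint\zeta'(t/T)\chi_kAj+o(1).
\end{aligned}$$
The last integral term is $O(T^{-1/2})$ by hypothesis. Since $T$ is arbitrary, the horizon part has nonnegative lower limit.

*The far part.* Use Euclidean coordinates $y$ with $|y|=r$. Let $g_k\in H^1\times L^2(\mathbb R^3)$ be the data of $\phi_k$, multiplied by a cutoff that passes from $0$ to $1$ on $L_k\le x\le2L_k$. The far part equals $E_{\rm flat}(g_k)+o(1)$.

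We use the profile decomposition in $H^1$ (see [10, Proposition 3.1]). After extraction,
$$g_k=\sum_{i\le J}G^i(\cdot-y_k^i)+w_k^J,$$
where $G^i$ is the weak limit of $g_k(\cdot+y_k^i)$. The first component of $w_k^J$ tends to zero in $L^4$ as $k\to\infty$ and then $J\to\infty$. The quadratic and quartic parts of $E_{\rm flat}$ both decouple asymptotically.

If $G^i\ne0$, the choice of $L_k$ shows that the cutoff equals $1$ on growing balls around $y_k^i$. Then $\phi_k(t,\cdot+y_k^i)$ converges weakly to a solution on $\mathbb R\times\mathbb R^3$ with data $G^i$. So $E_{\rm flat}(G^i)>0$ by Lemma 3.2. The quadratic part of $E_{\rm flat}$ is coercive because $\lambda<\mu$. Hence $\liminf E_{\rm flat}(g_k)\ge0$, with equality only if $g_k\to0$ along a subsequence.

Adding the three parts proves both assertions. ∎

For integers $L\ge0$ let $S_L=\{-L-2\le\xi\le-L\}$.

**Lemma 4.2.** *Suppose that a solution with $C_c^\infty$ data and $E<0$ exists for all $t\ge0$. Then there is a solution $u$ on $\mathbb R$ with $E(u)<0$ such that*
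$$\int\langle t\rangle^{-3/2}N^2dt<\infty,\qquad w_L:=\iint_{S_L}n^+<\infty\ \text{ for all }L,\qquad \liminf_{L\to\infty}w_L=0. \tag{4.1}$$

*Proof.* By Lemma 3.1, the measures $(T^{-1}\int_0^Tn^+dt)\,dx$ converge vaguely to a finite measure $\mathfrak m$ along some sequence $T_i\to\infty$. Choose an unbounded sequence $c_L>0$ with $\sum c_L\,\mathfrak m((-\infty,-L])<\infty$. Put
$$\Phi_k(s)=\int_{-k}^k\!\int\Big(\langle t\rangle^{-3/2}+\sum_{L\le k}c_L\mathbf 1_{S_L}(t,x)\Big)n^+(s+t,x)\,dx\,dt .$$
On $S_L$ we have $x\le-L$, and each line $x=\text{const}$ meets $S_L$ in a set of bounded length. So, as $i\to\infty$, the mean of $\Phi_k$ over $[k,T_i-k]$ has upper limit at most $C$, with $C$ independent of $k$.

Choose $s_k\ge k$ with $\Phi_k(s_k)\le2C$, and apply Lemma 4.1 to the translates by $s_k$. Weak lower semicontinuity gives (4.1). ∎

## 5. Unique Continuation From The Event Horizon

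In Lemmas 5.1–5.3, $u$ is the solution given by Lemma 4.2.

**Lemma 5.1.** *As $L\to\infty$,*
$$\sup_t\int_{\xi<-L}\big(n+W^2|u|^6\big)\to0. \tag{5.1}$$
*For large $L$,*
$$\iint_{\xi<-L}e^{-\kappa\xi/2}\,n<\infty. \tag{5.2}$$

*Proof.* Let $L\to\infty$ along a sequence with $w_L\to0$. Choose $L'\in[L,L+1]$ such that $\int n^+dt\le w_L$ along the curve $\xi=-L'$. Fix a nonzero bump function $\chi\ge0$ supported in $(-1,0)$, and put
$$Y(t)=\int_{\xi<-L'}n,\qquad b(t)=\int\chi(\xi+L')p_4 .$$
Both are $o(1)$ at $t=0$. By (E), $\int_{\xi<-L'}e_1=o(1)$ uniformly in $t$.

Suppose $Y,b\le1$ on a time interval containing $0$. Lemma 2.1 with $\omega=W$ gives
$$\int_{\xi<-L'}p_4\lesssim Y^2+b,\qquad \int_{\xi<-L'}W^2|u|^6\lesssim Y(Y^2+b).$$
By Cauchy–Schwarz, $\int_{\xi<-L'}W|u|^2=o(1)$. Hence $Y\lesssim Y^2+b+o(1)$. Moreover
$$|b'|\lesssim\int_{S_L}p_4+\Big(\int_{S_L}p_t\Big)^{1/2},\qquad \int b\,dt\lesssim w_L .$$
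Integrating over intervals of length at most one gives $b=o(1)$. A continuity argument now proves (5.1).

For (5.2), fix such an $L'$, sufficiently large. For $\epsilon>0$ put
$$F=\frac{e^{-\kappa\xi/2}}{1+\epsilon e^{-\kappa\xi/2}},$$
and multiply (M) by $f=-F$ in the region $\xi<-L'$. We have $0\le f_x\le\frac\kappa2F$ and $|f_t|\le\nu f_x$. So by (2.2),
$$f_x\mathfrak s-f\mathfrak r-f_tAj\ge\tfrac12f_x(p_t+p_x)+\kappa Fp_S-CFp_4-CFW(|u|^2+n).$$
We treat the negative terms and the boundary terms, uniformly in $\epsilon$.

- By Lemma 2.1 with $\omega=FW$ and by (5.1), the term $CFp_4$ is absorbed by $\frac\kappa2Fp_S$, up to a multiple of $w_L$.
- The last term has $x$-integral $O(e^{-\kappa\nu|t|/2}N^2)$. This is integrable in $t$ by (4.1).
- The flux through $\xi=-L'$ is finite.
- By (5.1) and the finiteness of every $w_L$, we have $\liminf_{t\to\pm\infty}Y(t)=0$. So the boundary terms in time vanish along suitable sequences.

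Letting $\epsilon\to0$ gives (5.2), because $W|u|^2\lesssim p_S$. ∎

**Lemma 5.2.** *There is $x_0<0$ such that $u_t=0$ for $x<x_0$ and all $t$.*

*Proof.* Let $\tilde u=u(t+h,\cdot)$ with $|h|\le1$, and let $w=\tilde u-u$. For $x\le x_1$,
$$|P_0w|\lesssim W(|w_t|+|w|)+W(|u|^2+|\tilde u|^2)|w|. \tag{5.3}$$
Take $L$ large. Let $\chi(\xi)$ equal $1$ for $\xi\le-L-1$ and $0$ for $\xi\ge-L$. Apply Lemma 2.2 to $\chi w$, with $\tau=\tau_1$ for $\xi\ge-L_1$ and $\tau=\kappa/4$ near $\xi=-\infty$. By (5.2), $v=e^\Psi\chi w$ has finite norm.

By (2.5), at each time,
$$\|W|u|^2v\|_{L^2}\lesssim\|W^{1/3}u\|^2_{L^6(\xi<-L)}\Big(\int n[v]\Big)^{1/2}.$$
By (5.1), the terms in (5.3) can therefore be absorbed once $L$ is large, independently of $\tau_1$ and $L_1$. The commutator with $\chi$ remains, and we get $\|v\|_\tau\le Ce^{\Psi(-L-1)}$. Letting $\tau_1\to\infty$ and then $L_1\to\infty$ shows that $w=0$ for $\xi<-L-1$.

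Now fix $t_0$ and put $\xi'=x+2\nu\langle t-t_0\rangle$. By what we have just proved, the support of $w$ meets $\{\xi'\le x_1\}$ in a compact set. There $W^{1/3}u$ and $W^{1/3}\tilde u$ are bounded in $L^\infty_tL^6$. Apply Lemma 2.2 with $\xi'$, a cutoff near $\xi'=x_1$, and a large constant $\tau$. This time the factor $\tau^{-1}$ absorbs (5.3). We obtain $w=0$ for $\xi'<x_1-1$. Since $t_0$ and $h$ are arbitrary, the lemma follows. ∎

**Lemma 5.3.** $\sup_tN(t)<\infty$.

*Proof.* For $x<x_0$ the stationary equation shows that $\operatorname{Im}\int_{\mathbb S^2}u\bar u_x$ is constant. By Hardy's inequality $\langle x\rangle^{-1}|u||u_x|$ is integrable, so the constant is zero. Hence $j[z]=0$ for $x<x_0$.

Let $\chi(x)$ pass from $0$ to $1$ within $x<x_0$. Then $\int\chi e_0$ is conserved. By Young's inequality on a compact set of $x$,
$$\int\chi\big(e_0+\tfrac34l\big)\ge cN^2-C .$$
So (L) gives
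$$cN^2\le C+\tfrac38\frac{d^2}{dt^2}\int\chi A|u|^2 .$$
Integrate against $\operatorname{sech}(\epsilon(t-t_0))$, which (4.1) allows. For small $\epsilon$ the last term is absorbed. Thus $\int_{t_0}^{t_0+1}N^2dt\le C$ uniformly in $t_0$, and (2.6) finishes the proof. ∎

**Lemma 5.4.** *Under the hypothesis of Lemma 4.2, there is a solution $u$ on $\mathbb R$ such that*
$$E(u)<0,\qquad \sup_tN<\infty,\qquad u_t=0\ \text{ for }x<x_0,\qquad \lim_{R\to\infty}\sup_t\int_{x>R}n=0. \tag{5.4}$$

*Proof.* Let $\mathcal K$ be the weak closure in $\mathcal H$ of the orbit of the solution studied above. It is weakly compact. By Lemma 4.1 it is invariant under the flow, and its orbits satisfy $u_t=0$ for $x<x_0$. By the same lemma $E$ is weakly lower semicontinuous on $\mathcal K$, so it attains a negative minimum there.

Let $u$ be a minimizer. Any weak limit of time translates of $u$ has the same energy. By the equality case of Lemma 4.1, the orbit of $u$ is precompact in the energy norm on $x>0$. This gives the last property. ∎

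## 6. Upper Bound For The Nonlinear Term Far Away From The Event Horizon

From now on $u$ satisfies (5.4), and the densities refer to the operator $P$. We call a function *tight* if $\int_{x>x_0}n$ is bounded in $t$ and the last property in (5.4) holds.

Fix $R_0$ large. Let $\chi_0(x)$ be smooth, vanish for $x\le R_0$, equal $1-x^{-1/2}$ for $x\ge2R_0$, and satisfy $\chi_0'\ge\frac12x^{-3/2}\chi_0$. Let $\Theta$ be smooth and nondecreasing, with $\Theta(s)=s^2$ for $s\le10$ and $\Theta$ constant for $s\ge20$. Let $d(t)\ge R\ge8R_0$ satisfy $|d'|\le1$, $|d''|\lesssim1/d$ and $d(\pm\infty)=\infty$. Put
$$f=\chi_0\,\Theta(x/d),\qquad g=\chi_0\,\partial_x\big(\Theta(x/d)\big).$$
Then
$$g\le f_x,\qquad g\lesssim\min(f/x,1/d),\qquad |f_t|\le20|d'|g,\qquad fx^{-2}\lesssim d^{-2}.$$

Let $v$ be tight and solve $Pv=F+\iota\gamma|v|^2v$, with $\iota\in\{0,1\}$. Multiply (M) by $f$ and (L) by $f_x$. We have $\mathfrak s-l=2p_x-\frac\iota2p_4-2\beta_0\operatorname{Im}\bar vv_t$. Using (2.3), we obtain
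$$\begin{aligned}
\iint f_xp_x+\frac fxp_S\lesssim{}&\iint|f_t||v_t||v_x|+\frac f{x^2}n+\iota\Big(f_x+\frac fx\Big)p_4\\
&+C_{R_0}\iint_{x\ge R_0}d^{-2}|v|(|v|+|v_t|)+\Theta(x/d)(|v|+|v_x|)|F| ,
\end{aligned}\tag{6.1}$$
with an implicit constant independent of $R_0$. We always integrate first over a bounded time interval and absorb terms there. The boundary terms then tend to zero by tightness.

**Lemma 6.1.** *For large $R$ and all $t_0$, the solution $z$ satisfies*
$$\int_{|t-t_0|\le R}\int_{R/4}^{8R}(p_x+p_S)\lesssim R^{1/2}.$$

*Proof.* Take $v=z$, $F=0$, $\iota=1$ and $d=(R^3+(t-t_0)^2)^{1/3}$, so that $d'^2\lesssim1/d$. By (2.4) and tightness, $p_4\le\epsilon p_S$ for $x\ge R_0$, where $\epsilon\to0$ as $R_0\to\infty$. We also have $f_x\le Cf/x+C_{R_0}d^{-2}$ and
$$|f_t||z_t||z_x|\le\epsilon f_xp_x+C_\epsilon d^{-2}n .$$
After absorption, the right side of (6.1) is at most $C\int d^{-2}dt\lesssim R^{-1/2}$. On the stated region $f_x\gtrsim1/R$ and $f/x\gtrsim1/R$. ∎

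Let $\Pi_J$ be the Littlewood–Paley projections on $\mathbb R^3$. We use the standard Strichartz estimate
$$\big\|e^{\pm it\sqrt{\mu^2-\Delta_y}}\Pi_Jg\big\|_{L^3_tL^6_y}\lesssim\max(J^{1/3},J^{2/3})\|g\|_{L^2}. \tag{6.2}$$
It follows by [14] from the dispersive bounds $J^3(1+J^2|t|)^{-3/2}$ for $J\le1$ and $J^3(1+J|t|)^{-1}$ for $J\ge1$; see [8].

**Lemma 6.2.** *Let $R\ge1$ and $\mathcal L=\partial_t^2-\partial_ic^{ik}(y)\partial_k+\mu^2$. Suppose that $c$ is real, symmetric and uniformly elliptic, with $|c-\mathrm{Id}|\lesssim R^{-1}$ and $|\nabla_yc|\lesssim R^{-2}$. On time intervals of length at most $R$,*
$$\|\Pi_Jw\|_{L^3L^6}+\langle J\rangle^{-1}\|\Pi_Jw_t\|_{L^3L^6}\lesssim\min(J^{1/3},J^{-1/6})\,\mathcal N,$$
*where $\mathcal N=\|(w,w_t)\|_{L^\infty(H^1\times L^2)}+\|\mathcal Lw\|_{L^1L^2}$.*

*Proof.* For bounded $J$, treat $c-\mathrm{Id}$ as a source in (6.2).

For large $J$, put $T=RJ^{-1/2}$ and tile $\mathbb R^3$ by cubes $Q$ of side $T$. Let $\chi_Q$ be Schwartz functions adapted to these cubes, with $|\chi_Q|\ge1$ on $Q$ and Fourier support in a ball of radius $O(1/T)\ll J$. Let $\mathcal L_Q$ be $\mathcal L$ with $c$ frozen at the center of $Q$. Then
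$$\|\mathcal L_Q(\chi_Q\Pi_Jw)\|_{\ell^2_QL^2}\lesssim\|\mathcal Lw\|_{L^2}+\big(R^{-2}+TR^{-2}J+T^{-1}\big)\|w\|_{H^1},$$
and the bracket is $O(1/T)$. Estimate (6.2) holds for $\mathcal L_Q$ after a linear change of variables. On intervals of length $T$ it gives the bound $J^{-1/3}\mathcal N$. Summing the third powers over $J^{1/2}$ intervals costs a factor $J^{1/6}$. ∎

For dyadic $R\ge2$ let $D_R=\{R\le x\le2R\}$, and let $D_1=\{x_0\le x\le2\}$. Near $D_R$, in the coordinates $y$, the operator $A^{-1}\varrho^{-1}P\varrho$ has the form
$$\mathcal L+O(R^{-2})\partial_{t,y}+V,\qquad V=O(R^{-1}),\quad\nabla_yV=O(R^{-2}). \tag{6.3}$$
Here $\mathcal L$ extends to an operator as in Lemma 6.2. The nonlinearity becomes a bounded multiple of $|\phi|^2\phi$. With $\alpha=1/60$, define
$$\|v\|_{R;q,s}=\sup_{|I|=R}\|v/\varrho\|_{L^q(I;L^s(D_R,dy))},$$
$$\|v\|_X=\sup_RR^\alpha\big(\|v\|_{R;3,6}+\|v\|_{R;6,6}\big),\qquad \|F\|_Y=\sup_RR^{3\alpha}\big(\|F\|_{R;1,2}+\|F\|_{R;2,2}\big).$$
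These norms are invariant under time translation. By Hölder's inequality,
$$\|\gamma v_1v_2v_3\|_Y\lesssim\|v_1\|_X\|v_2\|_X\|v_3\|_X. \tag{6.4}$$

**Lemma 6.3.** $\|z\|_X<\infty$.

*Proof.* Put $\epsilon(R)=\|z\|_{R;3,6}$. First, $\epsilon(R)\to0$ as $R\to\infty$. To see this, cut off the data at any given time, and the coefficients in (6.3), to a neighborhood of $D_R$. By tightness the new data are small. The energy estimate and Lemma 6.2 give a solution of the new problem on an interval of length $cR$, with small $L^3L^6$ norm. It equals $\phi$ on $D_R$ by finite speed of propagation.

Now let $w$ be $\phi$ times a cutoff equal to $1$ on $D_R$ and supported in $D_{R/2}\cup D_R\cup D_{2R}$. Let $\tilde\epsilon$ be the largest of $\epsilon(R/2)$, $\epsilon(R)$ and $\epsilon(2R)$. We work on an interval of length $R$. Let $\Pi$ be a smooth projection onto the frequencies between $1/J$ and $J$. By Lemma 6.2,
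$$\|(1-\Pi)w\|_{L^3L^6}\lesssim J^{-1/6}.$$
By Lemma 6.1, $\|\nabla_y\phi\|_{L^2L^2}\lesssim R^{1/4}$ on the support of $w$. We use (6.3) and the bound $\|\Pi(Vw)\|_{L^2}\lesssim J\|\nabla_y(Vw)\|_{L^2}$. This gives
$$\|(\partial_t^2-\Delta_y+\mu^2)\Pi w\|_{L^1L^2}\lesssim JR^{-1/4}+\tilde\epsilon^3,\qquad R^{-1/2}\|\Pi w\|_{L^2H^1}\lesssim JR^{-1/4}.$$
For a free Klein–Gordon wave, $R^{-1/2}\|\cdot\|_{L^2H^1}$ is comparable to the $H^1\times L^2$ norm of the data. So Duhamel's formula and (6.2) give $\|\Pi w\|_{L^3L^6}\lesssim JR^{-1/4}+\tilde\epsilon^3$.

Taking $J=R^{1/5}$, we find $\epsilon(R)\lesssim R^{-1/30}+\tilde\epsilon^3$. Since $\epsilon(R)\to0$, iteration gives $\epsilon(R)\lesssim R^{-1/30}$. Interpolation with the $L^\infty L^6$ bound gives $\|z\|_{R;6,6}\lesssim R^{-1/60}$. ∎

## 7. Analyticity In Time

The first lemma deals with trapped null geodesics.

**Lemma 7.1.** *Let $L$ be large and let $0\in I\subset[-L,L]$ be an interval. Let $Q=\zeta+q(s)$ be real, with*
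$$|\zeta|\lesssim L^2,\quad q(0)=0,\quad q'(s)/s\sim1,\quad |q''|\lesssim1,\quad |q'''|\lesssim1/L .$$
*If $w\in H^2_0(I)$ and $w''+Qw=g$, then $\|w\|_2\lesssim\log L\,\|g\|_2$.*

*Proof.* For real functions $y$ and $h$,
$$\int(y'+h)|w'|^2+\big((yQ)'-hQ-\tfrac12h''\big)|w|^2=-\operatorname{Re}\int g\,(2y\bar w'+h\bar w). \tag{7.1}$$
Let $K_0$ be a large constant. Put $K=\max(2|\zeta|,K_0)$, $\rho=(K+s^2)^{1/2}$ and $G=\operatorname{arsinh}(s/\sqrt K)$. Choose
$$y=G(K+q)^{-1/2},\qquad h=y'+\frac{yq'}{K+q}.$$
Then
$$y'+h\sim\rho^{-2},\qquad (yQ)'-hQ=(K-\zeta)\frac{yq'}{K+q}\sim KsG\rho^{-3},\qquad |h''|\lesssim(1+|G|)\rho^{-4}.$$
On $|s|\le\sqrt K$ we have $\int|w|^2\lesssim\int|w'|^2+s^2|w|^2$. So the two positive terms control $\int(1+|G|)\rho^{-2}|w|^2$, and they absorb the $h''$ term when $K_0$ is large. Thus
$$\int\rho^{-2}(|w'|^2+|w|^2)+Ks^2\rho^{-4}|w|^2\lesssim S:=\log L\,\|g\|_2\big(\|w'/\rho\|_2+\|w\|_2\big).$$
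Next, (7.1) with $y=0$ and $h=-Q\rho^{-4}$ gives $\int Q^2\rho^{-4}|w|^2\lesssim S$. Finally $Q^2\rho^{-4}+Ks^2\rho^{-4}+\rho^{-2}\gtrsim1$. Hence $\|w'/\rho\|_2^2+\|w\|_2^2\lesssim S$. ∎

**Lemma 7.2.** *Let $\Lambda$ be large. Suppose that $v$ is tight, vanishes for $x<x_0$, and has time frequencies in $\Lambda/2\le|\omega|\le2\Lambda$. If $Pv=F$, then*
$$\|v\|_X\lesssim\Lambda^{-1/13}\|F\|_Y .$$

*Proof.* Put $\mathcal E^2=\sup_t\int n[v]<\infty$. Note that $\sup_t\|v\|_{L^2}\lesssim\Lambda^{-1}\mathcal E$.

*Step 1: the far region.* Use (6.1) with $\iota=0$ and $d=(R^2+\delta^2(t-t_0)^2)^{1/2}$, where $\delta$ is small. Put $\tilde g=g+fx^{-3/2}$, so that $\tilde g\lesssim\min(f_x,f/x)$. Identity (L) with weight $\tilde g$ bounds $\iint\tilde gp_t$ by a multiple of $\iint\tilde g(p_x+p_S+|v|^2)$, plus terms like those in the second line of (6.1).

The frequency support gives $|v|^2\lesssim\Lambda^{-2}\big(\Lambda\langle\Lambda t\rangle^{-10}\big)*_t|v_t|^2$. Also $|g_t|\lesssim d^{-2}$ and $fx^{-3/2}\lesssim d^{-3/2}$. Therefore
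$$\iint\tilde g|v|^2\lesssim\Lambda^{-2}\iint gp_t+C_\delta\Lambda^{-2}R^{-1/2}\mathcal E^2 .$$
The first line on the right of (6.1) is at most $C(\delta+R_0^{-1/2})\iint\tilde gn$. We fix $\delta$ small and $R_0$ large and absorb it. The source term is at most
$$C\mathcal E\|F\|_Y\sum_{R'\ \rm dyadic}R'^{-3\alpha}\min(1,R'/R)\lesssim R^{-3\alpha}\mathcal E\|F\|_Y .$$
We have thus bounded $R^{-1}\int_{|t-t_0|\le R}\int_{R/4}^{8R}n$. Identity (E) with a cutoff turns this into a bound at each time. Summing over dyadic $R$, we get for $R\ge R_1=8R_0$
$$\sup_t\int_{x\ge R}n\lesssim R^{-3\alpha}\,\mathcal E\big(\|F\|_Y+\Lambda^{-1}\mathcal E\big). \tag{7.2}$$

*Step 2: the near region.* Let $w$ be supported in a fixed compact interval of $x$, which we may take to contain the critical point of $W$. Let $w$ have time frequencies $|\omega|\sim\Lambda$. We claim that
$$\Big(\iint n[w]\Big)^{1/2}\lesssim\log\Lambda\,\|Pw\|_{L^2}. \tag{7.3}$$
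Take the Fourier transform in $t$, and expand in eigenfunctions of $-\Delta_S+a^2\omega^2\sin^2\theta$, with eigenvalues $k\ge0$. Then $U_0-P$ becomes $\partial_x^2+Q$, where
$$Q=\omega^2+2\beta_0\omega-kW .$$

If $k\le c\Lambda^2$ with $c$ small, then $Q\sim\Lambda^2$ and $|Q'|\lesssim\Lambda^2$. Gronwall's inequality for $|w'|^2+Q|w|^2$ gives $\Lambda\|w\|\lesssim\|w''+Qw\|$.

If $k\ge c\Lambda^2$, then $Q/k+W$ is constant up to $O(\Lambda^{-1})$ in $C^3$. So $Q$ has a single critical point $x_*$, a nondegenerate minimum. Lemma 7.1 with $s=k^{1/4}(x-x_*)$ gives $k^{1/2}\|w\|\lesssim\log k\,\|w''+Qw\|$.

In both cases $\Lambda\|w\|\lesssim\log\Lambda\,\|w''+Qw\|$. Sum over the modes and absorb $U_0w$. Pairing $Pw$ with $w$ then bounds the spatial derivatives, and (7.3) follows.

Apply (7.3) to $w=\chi(x)\zeta((t-t_0)/T)v$, where $T\ge1$. Here $\chi=1$ for $x\le2R_1$ and $\chi=0$ for $x\ge4R_1$. The function $\zeta$ is Schwartz, has compact Fourier support, and satisfies $|\zeta|\ge1$ on $[-1,1]$. Let $\mathcal E_1^2$ be the left side of (7.2) with $R=R_1$. Together with the energy estimate on unit intervals, we get
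$$\mathcal E\lesssim\log\Lambda\,\Big(T^{1/2}(\|F\|_Y+\mathcal E_1)+T^{-1/2}\mathcal E\Big).$$
Take $T=C\log^2\Lambda$ and use (7.2). This gives $\mathcal E\lesssim\log^4\Lambda\,\|F\|_Y$.

*Step 3.* Let $w$ be $v/\varrho$ times a cutoff to a neighborhood of $D_R$. By (6.3), (7.2) and Step 2, the quantity $\mathcal N$ of Lemma 6.2 satisfies
$$\mathcal N\lesssim R^{-3\alpha/2}\log^4\Lambda\,\|F\|_Y$$
on every interval of length $R$. Moreover $w$ is the time convolution of $w_t$ with a kernel of $L^1$ norm $O(1/\Lambda)$. So Lemma 6.2 gives
$$\|v\|_{R;3,6}\lesssim\sum_J\min\big(1,\langle J\rangle/\Lambda\big)\min(J^{1/3},J^{-1/6})\,\mathcal N\lesssim\Lambda^{-1/6}\mathcal N .$$
Interpolation with $L^\infty L^6$ gives $\|v\|_{R;6,6}\lesssim\Lambda^{-1/12}\mathcal N$. ∎

**Lemma 7.3.** *There is $C$ such that $\|\partial_t^kz\|_X\le C^{k+1}k!$ for all $k\ge0$.*

*Proof.* Let $Q_\Lambda$ be the Littlewood–Paley projections in time. They are bounded on $X$ and $Y$. For $x<x_0$ the function $z$ has the single frequency $-\lambda$. So Lemma 7.2 applies to $Q_\Lambda\partial_t^kz$ for large $\Lambda$, and
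$$\|Q_\Lambda\partial_t^kz\|_X\lesssim\Lambda^{-1/13}\|Q_\Lambda\partial_t^k(\gamma|z|^2z)\|_Y. \tag{7.4}$$
A product of three factors with frequencies at most $\Lambda/8$ is annihilated by $Q_\Lambda$. By (6.4) and Lemma 6.3,
$$\|Q_\Lambda z\|_X\lesssim\Lambda^{-1/13}\|z\|_X^2\,\|z-Q_{\le\Lambda/16}z\|_X .$$
Iterating, $\|Q_\Lambda z\|_X$ decays faster than any power of $\Lambda$. Hence $a_k=\|\partial_t^kz\|_X$ is finite for every $k$.

Sum (7.4) over $\Lambda>\Lambda_0$, and use Bernstein's inequality for the remaining frequencies. With $C$ independent of $k$ and $\Lambda_0$,
$$a_k\le C(C\Lambda_0)^ka_0+C\Lambda_0^{-1/13}\sum_{k_1+k_2+k_3=k}\frac{k!}{k_1!\,k_2!\,k_3!}\,a_{k_1}a_{k_2}a_{k_3}.$$
So each partial sum $S(s)=\sum_{k\le k'}a_ks^k/k!$ satisfies
$$S(s)\le Ca_0e^{C\Lambda_0s}+C\Lambda_0^{-1/13}S(s)^3\qquad(s\ge0).$$
Fix $\Lambda_0$ large in terms of $a_0$. By continuity from $s=0$, we get $S(s)\le4Ca_0$ for $s\le c/\Lambda_0$, uniformly in $k'$. ∎

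## 8. Proof For Theorem 1.1

Suppose that the solution exists for all $t\ge0$, and let $u$ be given by Lemma 5.4.

By Lemma 7.3, $u$ extends holomorphically to a strip $|\operatorname{Im}t|<\delta$, with values in $L^6_{\rm loc}(\mathbb R\times\mathbb S^2)$. So does $u^*(t)=\overline{u(\bar t)}$. Equation (2.1) persists in the strip, with $|u|^2u$ replaced by $u^2u^*$. For fixed $t$ it is an elliptic equation in the space variables with right side in $L^2_{\rm loc}$. Hence $u$ and $u^*$ are locally bounded, and then smooth.

Fix a real $t_0$ and put $t=t_0+is$. The pair $(u_t,u^*_t)$, as a function of $s$ and the space variables, solves a linear system with smooth coefficients. Its principal part is the scalar elliptic operator $A\partial_s^2+\partial_x^2+W\Delta_S$. The pair vanishes for $x<x_0$.

By Aronszajn's theorem [1], a solution of such a system on a connected set vanishes identically if it vanishes on an open subset. Therefore $u_t\equiv0$.

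Integrating (L) in $x$, with Hardy's inequality for the cutoff errors, now gives $\int l=0$. Hence
$$E(u)=\int(e_1+l)=\tfrac12\int p_4\ge0 .$$
This contradicts (5.4).

So the lifespan $T$ is finite. Finite speed of propagation keeps the solution in a compact subset of $\{r>r_+\}$ for $t<T$. If $\phi$ were bounded on $[0,T)$, then (2.6) would bound $N$ and the solution would extend beyond $T$. ∎

## 9. Proof For Theorem 1.2

Write $U_1=U^0+\mu^2W\Sigma$. The function $U^0$ does not depend on $\mu$, and $|U^0|\lesssim W\Sigma$. Define
$$\mu_m^2=\sup_v\ \frac{-\int|v_x|^2+W|\nabla v|^2+U^0|v|^2}{\int W\Sigma|v|^2}<\infty, \tag{9.1}$$
where the minus sign applies to the whole integral, and $v\ne0$ ranges over $C_c^\infty$ functions with azimuthal number $m$.

For large $r$ we have $U^0=-m^2\Omega^2+O(m^2r^{-2})$ and $W\Sigma=1-2M/r+O(r^{-2})$, uniformly in $m$. Take $v=\chi(x/R)\sin^m\theta\,e^{im\varphi}$ with $\chi\in C_c^\infty(1,2)$. This gives
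$$\mu_m^2\ge m^2\,\frac{\Omega^2-CR^{-2}}{1-c'/R}.$$
Fixing $R$ large proves $\mu_m\ge(1+c)m\Omega$ with $c$ independent of $m$. Consecutive intervals $(m\Omega,\mu_m)$ overlap once $m>1/c$, so they cover all large $\mu$.

Let $E_2=E+\frac12\int p_4$ be the quadratic part of the energy. Since $U_1\to\mu^2-\lambda^2>0$ at infinity, there is $R$ such that
$$E_2\ge cN^2-C\int_{x\le R}W|u|^2. \tag{9.2}$$

**The case $m\Omega<\mu<\mu_m$.** By (9.1) there is $v\in C_c^\infty$ with $E_2(v,0)<0$. The data $(u,u_t)=(\varepsilon v,0)$ then have $E<0$ for every $\varepsilon>0$. They correspond to $(\phi,\phi_t)=\varepsilon(f,-im\Omega f)$ with $f=v/\varrho$, and Theorem 1.1 applies.

**The case $\mu=\mu_m$.** Take $v_k\in C_c^\infty$ with $\int W\Sigma|v_k|^2=1$ and $E_2(v_k,0)\to0$. By (9.2), $N(v_k,0)\sim1$ and $\int_{x\le R}W|v_k|^2\ge c$. By Cauchy–Schwarz, $\int p_4[v_k]\ge c$. So for each $\varepsilon>0$,
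$$E(\varepsilon v_k,0)\le\varepsilon^2E_2(v_k,0)-c\varepsilon^4<0$$
when $k$ is large. Theorem 1.1 applies again.

**The case $\mu>\mu_m$.** By (9.1), $E_2\ge(\mu^2-\mu_m^2)\int W\Sigma|u|^2$. With (9.2) this gives $E_2\sim N^2$. By (2.5), $E\ge cN^2-CN^4$. Conservation of $E$ and a continuity argument give $N(t)\lesssim N(0)$ for small data, and hence global existence. ∎
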